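# Low-Frequency Conductance of a Luttinger Liquid with a Barrier: Proof of the Crossover at $g=1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the low-frequency laws for the zero-temperature conductance of a repulsive Luttinger liquid with one barrier, regularized on a space-time lattice. For $g<1/2$ and a barrier of any strength, ${\rm Re}\,G\simeq \mathcal C^2\omega^2/g$, where $\mathcal C$ is the static capacitance. For $1/2\le g<1$, ${\rm Re}\,G=\omega^{2/g-2+o(1)}$ whenever a finite size condition holds, and we verify that condition for a heavy junction. Both laws are proved after integration over frequency. Neither integrability of the lattice model nor the form of its infrared fixed point is assumed.

---

One barrier is enough to make a repulsive Luttinger liquid insulating at low energy [1]. The same mechanism governs tunneling between quantum Hall edges and the Schmid transition of a shunted Josephson junction [2], which is still being tested numerically [3]. The manner in which the conductance $G$ vanishes is believed to change at $g=1/2$. Here we prove that it does.

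The model is
$$
H=\frac12\int dx\Big[\pi g\,\Pi^2+\frac{(\partial_x\theta)^2}{\pi g}\Big]-u\cos2\theta(0),\qquad 0<g<1. \tag{1}
$$
Kane and Fisher [1] argued that $\theta(0)$ is pinned in a minimum of the cosine, and that hopping between minima gives ${\rm Re}\,G\sim\omega^{2/g-2}$. Guinea *et al.* [4] added a term $\omega^2$, due to oscillations within one minimum. Gómez-Santos [5] separated the two effects by diagonalizing finite rings in a truncated basis, and found that they exchange dominance at $g=1/2$.

For the integrable continuum theory, the same exponents follow from form factor expansions [6] and from the complete infrared action of Lesage and Saleur [7]. Such arguments also lead one to expect a Shiba-type relation between the $\omega^2$ term and the capacitance [8]. They are not proofs, and integrability does not survive a generic cutoff.

Rigorous work has gone less far. The related integer-valued chain is known to be localized for small $g$ [9] and rough for large $g$ [10], and the ultraviolet limit of Eq. (1) exists in finite volume [11]. For long-range Ising chains there are bounds on a similar slow decay [12] and Shiba-type asymptotics [13]. We know of no proof of either frequency law for Eq. (1).

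We put Eq. (1) on a square lattice in space and imaginary time. With $\phi_\tau=\theta(0,\tau)/\pi$, the action is
$$
S=\frac1{2\pi g}\sum_{\langle ij\rangle}(\theta_i-\theta_j)^2+\sum_\tau\Big[\frac m2(\phi_{\tau+1}-\phi_\tau)^2-u\cos2\pi\phi_\tau\Big], \tag{2}
$$
where $m\ge0$ is an optional inertia of the junction. Put $\beta=1/g$. Integrating out the leads turns the first sum into
$$
Q(\phi)=\frac12\sum_{x<y}J_{xy}(\phi_x-\phi_y)^2,\qquad 0<J_{xy}=\frac{2\beta}{|x-y|^2}+O(|x-y|^{-4}). \tag{3}
$$
Its Fourier kernel is $4\pi\beta|\sin\frac k2|(1+\sin^2\frac k2)^{1/2}$. The ground state is defined by setting $\phi=0$ outside an interval $\Lambda$ and letting $\Lambda$ grow; the existence of this limit is part of the result. Reflection positivity and the Kubo formula then give, in units of $e^2/h$,
$$
C(\tau)\equiv\langle\phi_0\phi_\tau\rangle=\int e^{-\omega|\tau|}d\mu(\omega),\qquad {\rm Re}\,G(\omega)\,d\omega=2\pi^2\omega\,d\mu(\omega), \tag{4}
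$$
with $\mu\ge0$. The static capacitance is $\mathcal C=2\pi\chi$, where $\chi=\sum_\tau C(\tau)$.

**Theorem.** *Let $u>0$. If $g<1/2$, then for every $m\ge0$ we have $0<\chi<\infty$ and*
$$
\lim_{\tau\to\infty}\tau^2C(\tau)=\frac{2\chi^2}{g},\qquad \lim_{\omega\to0}\frac1{\omega^3}\int_0^\omega{\rm Re}\,G=\frac{\mathcal C^2}{3g}. \tag{5}
$$
*If $1/2\le g<1$ and $m\ge m_0(g,u)$, then for some $c>0$*
$$
c\,\tau^{2-2/g}\le C(\tau)\le\tau^{2-2/g+o(1)},\qquad \int_0^\omega{\rm Re}\,G=\omega^{2/g-1+o(1)}. \tag{6}
$$

The proof has three steps.

(i) We show that one isolated time interval is pinned. Only here do the hypotheses on $u$ and $m$ enter.

(ii) We carry pinning to all larger scales. This gives the hopping exponent for the probability of a long excursion into another minimum.

(iii) We show that, apart from such excursions, correlations travel through a single long bond. This gives the capacitance term.

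Below, $\lesssim$ hides a constant, $O(M^{-\infty})$ is smaller than every power of $M$, and a bar denotes an average over an interval.

Steps (i) and (ii) rest on one inequality [14,15]. Let $Z(c)$ be the integral of a product of factors $e^{K_a\cos(f_a-c_a)}$ and $e^{-K_a(f_a-c_a)^2}$, with $K_a\ge0$ and $f_a$ linear in $\phi$. Then *$Z(c)/Z(0)$ does not increase with any $K_a$*. Indeed, its logarithmic derivative is a difference of averages in two replicas $\phi,\phi'$. In the variables $\phi_\pm=(\phi'\pm\phi)/2$, minus this difference expands into terms $F(\phi_+)F(\phi_-)$ with positive coefficients. In particular, $\langle\cos f\rangle$ increases with every coupling. Zero modes are handled by a mass that is sent to zero.

For a time interval $I$, cut the lattice at both ends of $I$. This defines the *free block* measure $\langle\cdot\rangle_I$ on fields modulo integer constants. Its form $Q_I$ is given by Eq. (3) with $J$ summed over mirror images, which we denote $J^I$. For disjoint intervals $Q\ge\sum_jQ_{I_j}$, and the same holds inside a larger block.

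Let $F_j$ be a product of factors of the above type that lives on $I_j$ and is invariant under integer shifts. Normalize it so that its version $F_j^0$ with $c=0$ is at most one. Let $\psi$ be constant on each $I_j$, and put
$$X_\psi=\sum_{x<y}J_{xy}(\psi_x-\psi_y)(\phi_x-\phi_y).$$
The factor $e^{X_\psi-Q(\psi)}$ shifts the argument of the nonnegative form $Q-\sum_jQ_{I_j}$ by $\psi$. Switching off that form, and all other couplings outside the blocks, gives
$$
\Big\langle e^{X_\psi-Q(\psi)}\prod_jF_j\Big\rangle\le\prod_j\frac{\langle F_j\rangle_{I_j}}{\langle F_j^0\rangle_{I_j}}. \tag{7}
$$
With no blocks this is Gaussian domination. For linear $f$ it implies
$$
f^2\le2VQ\quad\Longrightarrow\quad P(|f|>t)\le2e^{-t^2/2V}. \tag{8}
$$
Both statements hold for every $\Lambda$, and also in a free block with $Q_I,J^I$ in place of $Q,J$.

We can now state the finite size condition. A block of scale $s$ consists of four cells of $s$ sites. Let $y$ and $y+d$ be the averages of $\phi$ over the two middle cells, and put $e=\max\{{\rm dist}(y,\mathbb Z),|d|\}$. The condition is
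$$
P_I(e>\eta)\le\eta\quad\text{for a free block of some scale }s. \tag{9}
$$
Step (ii) will show that a single tolerance $\eta=\eta_0(g)$ suffices.

We begin step (i) with a heavy junction. At fixed $s$, the limit $m\to\infty$ makes $\phi$ constant on the block, with weight $e^{4us\cos2\pi\phi}$. This weight concentrates on the integers when $us$ is large. Hence Eq. (9) holds for $m\ge m_0(g,u)$.

For $g<1/2$ and arbitrary $u,m$ we shall prove
$$
\langle\cos2\pi\bar\phi_I\rangle_I\to1\qquad(|I|\to\infty). \tag{10}
$$
To see that this implies Eq. (9), slide one middle cell onto the other in $K$ equal steps. By monotonicity and Eq. (10), all $K+1$ averages are close to integers with high probability as $s\to\infty$. Each step changes the average by a linear form with $V\lesssim1/K$ in Eq. (8). The integers therefore agree, except with probability $2Ke^{-cK}+o(1)$.

The free block is a circle of $2|I|$ sites with all couplings halved, restricted to mirror-symmetric fields. We only lower the average in Eq. (10) if we lift this restriction, drop $m$, reduce $u$, or increase the Gaussian covariance. On the circle, $2\pi\phi$ has covariance at most $2\alpha[\pi/|k|+O(1)]$, where
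$$\alpha=2g<1.$$

Rescale the circle to length $2\pi$, with lattice spacing $a$. Let $T_s$ be the periodization of $(1-|\tau|/s)_+$. Apart from its constant mode, $\int_0^\infty T_s\,ds/s$ equals $U(\tau)=-\ln|1-e^{i\tau}|$. The covariance $2\alpha\int_{a_0}^\infty T_s\,ds/s$ has lattice Fourier transform at least $2\alpha[\pi/|k|-1+\ln(a/a_0)]$. It therefore dominates the actual covariance when $a/a_0$ is a large constant.

We adopt this covariance, reduce $u$ to order $a^{1-\alpha}$, and expand in $u$. The average in Eq. (10) is then at least $e^{O(a)}Z_1/Z_0$. Here $Z_q$ is the partition function, at total charge $q$, of a lattice gas of charges $\sigma_i=\pm1$ with pair potential $2\alpha\sigma_i\sigma_j(U-\int_0^{a_0}T_s\,ds/s)$. Its fugacity $z$, per unit of $\tau/2\pi$, may be given any fixed value as $a\to0$.

We compare this gas with a second, solvable one. Its charges move continuously. Like charges have potential $2\alpha U$, and opposite charges have Boltzmann factor $|2\sinh\frac{a+i\tau}2|^{-2\alpha}$. Equivalently, the potential of opposite charges is
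$$-2\alpha\Big[U-\int_0^\infty(1-h)T_s\frac{ds}s\Big],\qquad h(s)=\frac{s^2(s^2-a^2)}{(s^2+a^2)^2}\in\Big[-\frac18,1\Big).$$

Following Ref. [16], we expand the second gas in Jack polynomials $P_\lambda$ and their duals $P^*_\lambda$. For a partition $\lambda$ with at most $N$ nonzero parts, put $k_i=\lambda_i+\alpha(N-i)$. With $\Delta$ the Vandermonde product and normalized measure on the unit torus, we use [17]
$$
\prod_{i,j}(1-x_iy_j)^{-\alpha}=\sum_\lambda P_\lambda(x)P^*_\lambda(y),\qquad
\frac1{N!}\oint|\Delta|^{2\alpha}P_\lambda\overline{P^*_{\lambda'}}=\delta_{\lambda\lambda'}\prod_{i=1}^N\frac{\Gamma(k_i+\alpha)}{\Gamma(\alpha)\Gamma(k_i+1)}.
$$
These give
$$
Z_0=\sum_{N,\lambda}A_{N\lambda}^2,\qquad Z_1=e^{\alpha a/2}\sum_{N,\lambda}A_{N\lambda}A_{N+1,\lambda}, \tag{11}
$$
where
$$
A_{N\lambda}=\prod_{i=1}^Nw(k_i),\qquad w(k)=\frac{z\,e^{-a(k+\alpha/2)}\,\Gamma(k+\alpha)}{\Gamma(\alpha)\Gamma(k+1)}.
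$$
Since $\alpha<1$, the function $w$ is decreasing and log-convex.

Regard $A_{N\lambda}^2/Z_0$ as a probability, with expectation $E$. Let $R_N=A_{N+1,\lambda}/A_{N\lambda}$, so that $Z_1/Z_0\ge ER_N$. Let $D$ be the number of vanishing parts among $\lambda_1,\dots,\lambda_N$.

On the set $D=j$, raise $N$ by one and lower each nonzero part by one. This map is injective. It lowers the affected $k_i$ by $1-\alpha$ and adds a factor $w(j\alpha)$. Hence $P(D=j)\le w(j\alpha)^{-2}$.

Next,
$$
\frac{R_{N+1}}{R_N}=\frac{w(\alpha)}{w(0)}\prod_{i=1}^N\frac{w(k_i+2\alpha)\,w(k_i)}{w(k_i+\alpha)^2},
$$
and each factor in the product is at least one. If $D\ge K$, the factors with $k_i=0,\alpha,\dots,(K-1)\alpha$ telescope, so the ratio is at least $r_K=w(K\alpha+\alpha)/w(K\alpha)$. Since $E[R_N^2R_{N+1}^2]\le1$, we get $E[R_N^4;D\ge K]\le r_K^{-2}$. Also $E[R_N^2;D\ge K]=P(D>K)$. Hölder's inequality now yields
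$$
\frac{Z_1}{Z_0}\ge r_K\,P(D>K)^{3/2}\ge r_K\Big(1-\frac{K+1}{w(K\alpha)^2}\Big)_+^{3/2}. \tag{12}
$$
This tends to one when $a\to0$, then $z\to\infty$, then $K\to\infty$.

It remains to show that $Z_1/Z_0$ has the same limit in both gases as $a\to0$ at fixed $z$. We use the Mayer flow of Ref. [18], with dipole lengths as weights in the spirit of Ref. [11]. For clusters of charges $\rho,\rho'$ let
$$(\rho,\rho')_s=\sum_{i\in\rho,\,j\in\rho'}\sigma_i\sigma_jh_{ij}T_s(\tau_i-\tau_j).$$
Here $h_{ij}=h(s)$ for opposite charges of the second gas, and $h_{ij}=1$ otherwise.

For a cluster of $n$ charges, let $v_t$ be $t^{-\alpha n}$ times the Ursell function of the part of the potential with $s<t$. For $n\ge2$,
$$
v_t(\rho)=-\alpha\int^t\frac{ds}s\,e^{-\alpha\int_s^t(\rho,\rho)_r\,dr/r}\sum_{\rho=\rho'\sqcup\rho''}(\rho',\rho'')_s\,v_s(\rho')v_s(\rho''). \tag{13}
$$
The sum is over ordered splittings into nonempty parts. The integral starts at $a_0$ in the first gas and at $0$ in the second.

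Let $\ell(\rho)$ be the least mean length of a pairing of opposite charges, raised to $a$ if it is smaller. Put $\ell=\infty$ for a charged cluster, and define $W_s=n\min(1,\ell/s)^\alpha$. For $s<t\le1$,
$$
\int dy\,|(\rho,\rho'+y)_s|\lesssim s\,W_s(\rho)W_s(\rho'),\qquad W_t(\rho)\,e^{-\alpha\int_s^t(\rho,\rho)_r\,dr/r}\lesssim n\,(s/t)^\alpha. \tag{14}
$$
The first bound holds because a dipole takes a finite difference of $T_s$ and gains a factor $\min(1,\text{length}/s)$, while $1-h\lesssim\min(1,a^2/s^2)$. It holds equally for a sum over lattice translations.

For the second bound, let $n_\pm$ count the charges in the arc $[y,y+r)$. Then
$$r\,(\rho,\rho)_r=\int dy\,(n_+^2+n_-^2-2hn_+n_-),$$
with $h=1$ in the first gas. The integrand is at least the integer $(n_+-n_-)^2$, so $(\rho,\rho)_r\ge1$ for a charged cluster. If $(\rho,\rho)_r<1$, the arc is charged only on a set of $y$ of measure less than $r$. Some tiling of the circle by arcs of length at most $r$ is then neutral, whence $\ell\le\max(r,a)$.

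For $r\le2a$, the bound $h\le1/2$ forces $(\rho,\rho)_r\ge1$ in the second gas. In the first gas these scales cost only a constant. Thus the exponential supplies $(s/r)^\alpha$ up to the first $r\ge2a$ at which the rate falls below one, and $W_t$ supplies the remaining $(r/t)^\alpha$.

Let $\mathcal N_n(t)=\frac1{n!}\int\sum_\sigma|v_t|W_t$. Then $\mathcal N_1=2t^{-\alpha}$, and Eqs. (13) and (14) give
$$
\mathcal N_n(t)\lesssim n\int_0^tds\,(s/t)^\alpha\sum_{k=1}^{n-1}\mathcal N_k(s)\,\mathcal N_{n-k}(s).
$$
By induction $\mathcal N_n(t)\le c_nt^{n(1-\alpha)-1}$, with $c_n\lesssim\sum_kc_kc_{n-k}$. So $c_n$ grows at most exponentially, uniformly in $a$.

Iterating Eq. (13) writes $v_t$ as a sum over binary trees of integrals over merging scales. Our bound is an integrable majorant for these integrals, independent of $a$. At fixed merging scales the integrands converge uniformly to the same continuous function in both gases. The two families $v_t$ therefore have the same limit.

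Fix $t$ so small that the Mayer series converges for the given $z$. Representing the scales $s>t$ by Gaussian fields, we have
$$
Z_q\propto\int_0^{2\pi}d\vartheta_0\,e^{-iq\vartheta_0}\langle e^{\mathcal V}\rangle,\qquad
\mathcal V=\sum_n\frac{z'^{\,n}}{n!}\int\sum_\sigma v_t\,e^{i\sum_j[\sigma_j(\vartheta_0+\vartheta(\tau_j))+\xi(\tau_j)]}.
$$
The ratio $z'/z$ is bounded uniformly in $t$. This ratio, the prefactor, and the law of the zero-mean field $\vartheta$ have common limits in the two gases. The field $\vartheta$ has uniform Gaussian tails in the Hölder norm $\|\cdot\|$ of any exponent $\gamma<1/2$. The field $\xi$ occurs only in the second gas. Its covariance is $\alpha\int_t^\infty(1-h)T_s\,ds/s$, so $\|\xi\|_\infty/a$ has uniform Gaussian tails.

Subtract from $\mathcal V$ the value of its neutral terms at $\vartheta=\xi=0$. This constant cancels in $Z_1/Z_0$. Combine each neutral cluster with its opposite and take $\gamma>\alpha/2$. What remains of its exponential is bounded by a constant times $n^2\min(1,\ell)^\alpha(1+\|\vartheta\|^{\alpha/\gamma})+n\|\xi\|_\infty$. Since $\ell\ge a$,
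$$|\mathcal V|\lesssim1+\|\vartheta\|^{\alpha/\gamma}+a^{-\alpha}\|\xi\|_\infty .$$
The last term vanishes as $a\to0$, and $\alpha/\gamma<2$, so $e^{\mathcal V}$ is uniformly integrable. Both gases therefore give the same limits, and the limit for $q=0$ is positive. With Eq. (12), this proves Eq. (10).

We turn to step (ii). Fix $\delta\in(0,1/4)$ so small that $b=(\beta-1-\delta)/\delta\ge\beta+1$. Define
$$M_{n+1}=\lfloor M_n^{1+\delta}\rfloor,\qquad s_{n+1}=M_ns_n,$$
so that $M_n=s_n^{\delta+o(1)}$. We claim that if $M_0$ exceeds a constant depending only on $g$ and $\delta$, the bound
$$
P_I(e>M_n^{-1/2})\le M_n^{-b}\qquad\text{at scale }s_n \tag{15}
$$
passes from $n$ to $n+1$. Equation (9) starts this induction for one value of $\delta$. The conclusion gives Eq. (9) with every tolerance, so the induction can then be restarted with any smaller $\delta$.

Drop the index $n$, and tile a larger system by cells $B_j$ of length $s$. Let $y_j$ be the cell averages, $[y_j]$ their nearest integers, and $d_j=y_{j+1}-y_j$. Let $I_j=B_{j-1}\cup\dots\cup B_{j+2}$. Call $j$ *bad* if the variable $e$ of $I_j$ exceeds $1/4$. Along a run of good indices, $[y_j]$ is constant.

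Apply Eq. (7) with
$$F_j=\exp\{\kappa[\cos2\pi(y_j-c)-1]-\kappa(d_j-c')^2\},\qquad\kappa=\ln^2M.$$
The indicator that $j$ is bad is $\lesssim\kappa\int F_j\,dc\,dc'$, integrated over bad values of $(c,c')$ with $c\in\mathbb R/\mathbb Z$. By Eq. (15), the free block average of this majorant is $\lesssim M^{-b}$, and $\langle F^0_j\rangle_{I_j}\ge1/2$. For $p=1,2$ indices at distance at least four, we obtain
$$
\big\langle e^{X_\psi-Q(\psi)};\ \text{all $p$ indices are bad}\big\rangle\lesssim M^{-pb}. \tag{16}
$$

Next use only the cosine factor, with $\kappa=4$ and $c=\pm\frac14,\frac12$. In a free block, $\langle\sin2\pi y\rangle=0$ and $\langle1-\cos2\pi y\rangle\lesssim1/M$. Equation (7) and Hölder's inequality over the four classes of $j$ modulo 4 then bound $\langle e^{\pm\sum\sin2\pi y_j}\rangle$ and $\langle e^{\sum(1-\cos2\pi y_j)}\rangle$ by a constant. This holds for any run of at most $4M$ cells.

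For $|x|\le1/2$, both $x^2$ and $|2\pi x-\sin2\pi x|$ are $\lesssim1-\cos2\pi x$. Also $d_j^2\lesssim Q$. So, except with probability $O(M^{-\infty})$, every such run in a region of polynomially many cells satisfies
$$
\Big|\sum_j(y_j-[y_j])\Big|+\sum_j(y_j-[y_j])^2\lesssim(\ln M)^{3/2},\qquad|d_j|\le\ln M. \tag{17}
$$

Now take a free block $I$ of scale $Ms$ and examine its central $3M$ cells. By Eq. (16), two bad indices at distance four or more occur with probability $\lesssim M^{2-2b}$. Otherwise all bad indices lie among four consecutive values starting at a bad index $j$. Then $[y_i]$ takes constant values $n_-$ and $n_+$ on the two sides.

Suppose there is no bad index, or $n_-=n_+$, or $j$ is more than four cells away from the middle $2M$ cells. Equation (17) then gives $e\lesssim(\ln M)^{3/2}/M$ for the large block, which is below $M_{n+1}^{-1/2}$.

In the remaining case there is a hop at $j$. Let $\psi$ rise linearly from $0$ to $1/2$ across $B_{j-2}$, stay constant on $I_j$, and rise to $1$ across $B_{j+3}$. Let $\mathcal E$ be the set of pairs of sites on opposite sides of $j$, each between $5$ and $M/3$ cells from it. Equation (3) gives
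$$
\sum_{\mathcal E}J^I=2\beta\ln M+O(1),\qquad\sum_{\mathcal E^c}J^I(\psi_x-\psi_y)^2=O(1),\qquad Q_I(\psi)=\beta\ln M+O(1).
$$

In $X_\psi$, discard the pairs outside $\mathcal E$ and replace $\phi$ by its cell averages. The error $Y$ is linear in $\phi$ and satisfies $Y^2\lesssim Q_I$. For the discarded pairs this is the Cauchy–Schwarz inequality. For the replacement, a site $i$ cells from $j$ has coefficient $\lesssim1/(si)$, and $\sum_{x\in B}(\phi_x-\bar\phi_B)^2\lesssim sQ_B$. The error is thus $\lesssim\sum_iQ_{B_{j\pm i}}^{1/2}/i\lesssim Q_I^{1/2}$.

By Eq. (8), $|Y|\le(\ln M)^{3/4}$ except with probability $O(M^{-\infty})$. The cell $i$ steps from $j$ enters the main term with coefficient $\lesssim1/i$. Equation (17) and $|n_+-n_-|\ge1$ therefore give
$$|X_\psi|\ge2\beta\ln M-O\big((\ln M)^{3/4}\big).$$
By Eq. (16) with $\pm\psi$, this event has probability at most $M^{-b-\beta+o(1)}$. Summing over $j$ and collecting all cases, the total failure probability is at most $M^{1-\beta-b+o(1)}\le M_{n+1}^{-b}$. This proves Eq. (15).

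We apply these estimates to the system with $\phi=0$ outside $\Lambda$. At level $n$, require in the window $|x|\le2s_{n+2}$ that Eq. (17) hold and that no two bad indices be four or more apart. The probability that this fails at level $n$ or at any higher level is $\lesssim M_n^{6-2b}$.

If it does not fail, then $[y_j]=0$ for all level-$n$ cells in $|x|\le s_{n+2}$, except possibly four consecutive ones. We see this by descending in $n$. A side of the exceptional cells that meets the inner window contains at least five complete cells of level $n+1$. One of them has nearest integer zero, by the previous level or, for large $n$, because it lies outside $\Lambda$. By Eq. (17), the integer of that side is zero.

Call $\tau$ admissible if, for some $n$, it is a multiple of $s_n$ between $s_{n+1}$ and $s_{n+2}$. Every interval $[\tau,2\tau]$ with $\tau$ large contains such a value. For admissible $\tau$, Eq. (17) bounds the average $\bar\phi_\tau$ over $[-\tau,\tau)$ by a constant times $(\ln M_n)^{3/2}/M_n$. Hence, uniformly in $\Lambda$,
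$$
P\big(|\bar\phi_\tau|>\tau^{-\delta/2}\big)\lesssim\tau^{2-2\beta+O(\delta)}. \tag{18}
$$

The form $\phi_0-\bar\phi_\tau$ has $V\lesssim\ln\tau$ in Eq. (8). Choosing $\ln\tau\approx t$ shows that $P(|\phi_0|>t)\lesssim e^{-ct}$. By the Griffiths inequalities [14], all moments increase with $\Lambda$. The infinite volume state therefore exists and is translation invariant, and Eq. (4) applies. In particular $C$ is decreasing. Finally $C(2\tau)\le\langle\bar\phi_\tau^2\rangle$, so $C$ decays at least as some power.

We come to step (iii), which uses a nonlinear form of the Simon–Lieb argument [19]. From now on we include $m$ in the nearest-neighbor value of $J$. The weight is $\exp(\sum_{x<y}J_{xy}\phi_x\phi_y)$ times even functions of single sites. We work in a finite $\Lambda$, bound its correlations by $C$, and let $\Lambda$ grow at the end.

Given $\phi$, open each bond independently with probability $1-e^{-2J_{xy}(\phi_x\phi_y)_+}$ [20]. Given $|\phi|$ and the open bonds, the clusters have independent fair signs. Hence $\langle\phi_x\phi_y\rangle=\langle|\phi_x\phi_y|;x\leftrightarrow y\rangle$.

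Let $\mathcal K_r$ be the cluster of the origin formed by the open bonds within $[-r,r]$. It exerts on the sites $|y|>r$ a field of magnitude
$$h_y=\sum_{x\in\mathcal K_r}J_{xy}|\phi_x|.$$
Increase $r$ from $\tau/3$ to $2\tau/3$, and stop the first time that $\sum_yh_y\le\tau^{-\delta/8}$. This rule uses only $\mathcal K_r$, its bonds and its field values.

Suppose we never stop. Summing $\sum_yh_y\lesssim\sum_{x\in\mathcal K_r}|\phi_x|/(1+r-|x|)$ over $r$ shows that the full cluster of the origin has
$$\sum_{|x|<\tau}|\phi_x|\gtrsim\tau^{1-\delta/8}/\ln\tau .$$
Choose an admissible $\tau'\in[\tau,2\tau]$. For at least one of the two signs of this cluster, $|\bar\phi_{\tau'}|$ exceeds the threshold in Eq. (18). In view of the exponential tails, this case contributes $\lesssim\tau^{2-2\beta+O(\delta)}$ to $C(\tau)$.

Suppose we stop, say with $\phi_0>0$. The conditional law of the other sites is that of the model with $\mathcal K_r$ removed, with the source $h$, and with extra factors $e^{-J_{xy}|\phi_x||\phi_y|}$ from the closed bonds. By the Griffiths inequalities, restoring the removed sites and deleting these factors only raises the mean of $\phi_\tau$. Since $\langle\cosh\sum_yh_y\phi_y\rangle\ge1$, that mean is at most
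$$
\Big\langle\phi_\tau\sinh\sum_yh_y\phi_y\Big\rangle\le\Big\langle|\phi_\tau|\sum_{y\leftrightarrow\tau}h_y|\phi_y|\;e^{\sum_yh_y|\phi_y|}\Big\rangle\le(1+o(1))\sum_yh_yC(\tau-y)+O(\tau^{-\infty}).
$$
The first inequality follows by averaging over cluster signs. The second holds because, by convexity, $\sum h_y|\phi_y|/\sum h_y$ has uniform exponential tails.

Multiply by $|\phi_0|$ and average. For $|y-\tau|\le\tau/6$, enlarge $\mathcal K_r$ to all sites $|x|\le2\tau/3$ connected to the origin. For the other $y$, use the stopping rule and the monotonicity of $C$. The result is
$$
C(\tau)\le(1+o(1))\sum_{|x|\le2\tau/3}\ \sum_{|y-\tau|\le\tau/6}C(x)J_{xy}C(\tau-y)+O(\tau^{-\delta/8})\,C(\tau/6)+O\big(\tau^{2-2\beta+O(\delta)}\big). \tag{19}
$$

If $C\lesssim\tau^{-\zeta}$ with $\zeta>0$, the double sum is $\lesssim\tau^{-2}+\tau^{-2\zeta}\ln^2\tau$. So $\zeta$ may be replaced by $\min\{3\zeta/2,\ \zeta+\delta/8,\ 2,\ 2\beta-2-O(\delta)\}$. Finitely many repetitions give
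$$C(\tau)\lesssim\tau^{-2}+\tau^{2-2\beta+O(\delta)}.$$
As $\delta$ is arbitrary, this is the upper bound in Eq. (6). For $\beta>2$ it gives $\chi<\infty$. Dominated convergence in Eq. (19) then gives $\limsup\tau^2C(\tau)\le2\beta\chi^2$.

For the matching lower bound, set $\phi=0$ outside two windows of fixed radius $L$ around $0$ and $\tau$. This can only lower $C(\tau)$. First order in the bonds between the windows gives $\liminf\tau^2C(\tau)\ge2\beta\chi_L^2$, where $\chi_L=\sum_x\langle\phi_0\phi_x\rangle$ is computed in one window. Since $\chi_L$ increases to $\chi$, the first limit in Eq. (5) follows.

The last bound needed is the lower one in Eq. (6). Take $\tau$ admissible, and let $Y_1,Y_2$ be the averages of $\phi$ over $[-3\tau,-\tau)$ and $[\tau,3\tau)$. Choose $x\in[-4\tau,-3\tau]$ and $y\in[3\tau,4\tau]$ on a grid of fixed spacing $L$. Let $E_{xy}$ be the event that the following averages all have modulus less than $1/2$: $Y_1$, $Y_2$, and the average over each grid interval of length at most $\tau$ with an endpoint at $x$ or $y$. Since $C\to0$, the ergodic theorem gives $P(E_{xy})\ge1/2$ when $L$ and $\tau$ are large.

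Adding $1_{[x,y)}$ to $\phi$ leaves the cosine unchanged. It raises the action by $2\beta\ln\tau+O(1)$ plus a term odd in $\phi$. The event $E_{xy}$ is even in $\phi$, so its shifted image has probability $\gtrsim\tau^{-2\beta}$.

These images are disjoint. If $x<x'$, for instance, the average over $[x,x')$ would have to be both above and below $1/2$. Summing over $x$ and $y$,
$$P(Y_1\ge\tfrac12,\ Y_2\ge\tfrac12)\gtrsim\tau^{2-2\beta}.$$

Let $f$ rise linearly from $0$ at $1/4$ to $1$ at $1/2$, and be constant elsewhere. The field is ferromagnetic and so satisfies the FKG inequality. This implies ${\rm Cov}(f(Y_1),f(Y_2))\le\|f'\|_\infty^2{\rm Cov}(Y_1,Y_2)$ [21]. With Eq. (18),
$$16\,C(2\tau)\ge c\,\tau^{2-2\beta}-O\big(\tau^{4-4\beta+O(\delta)}\big).$$
This proves the lower bound for admissible $\tau$, and monotonicity extends it to all $\tau$.

The conductance now follows from Eq. (4). For $g<1/2$, Karamata's theorem [22] gives $\mu[0,\omega]\sim\beta\chi^2\omega^2$, which yields the second limit in Eq. (5). For $g\ge1/2$, use
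$$e^{-1}\mu[0,1/\tau]\le C(\tau)\le\mu[0,\tau^{\epsilon-1}]+C(0)\,e^{-\tau^\epsilon}$$
for any $\epsilon>0$. This gives $\mu[0,\omega]=\omega^{2\beta-2+o(1)}$, and hence the second statement of Eq. (6). The theorem is proved.

To conclude, the two contributions identified in Refs. [4,5] appear as separate terms of one inequality, Eq. (19). A single long bond gives the capacitance term, and a long excursion into another minimum gives the hopping term. For $g<1/2$ the first dominates at every barrier strength. Its coefficient is that of a capacitor $\mathcal C$ in series with the universal resistance $h/(ge^2)$. Equation (6) shows that the capacitance is finite exactly when $g<2/3$, so for $1/2<g<2/3$ it is finite but no longer controls the dissipation.

Two questions are not settled here. For $1/2\le g<1$ and a light junction, Eq. (6) is proved only conditionally on Eq. (9), because our verification of that condition for arbitrary $m$ uses a folding that doubles $g$. We have also not treated the temperature dependence of the static conductance.
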